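\documentclass[leqno,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
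\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}

\title{Periods and the rate of collapse of $G_2$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This article proves a sharp a priori estimate for degenerations of closed Ricci-flat manifolds:
measured against the $L^2$ distance in moduli space, their length scales separate asymptotically no faster than those of a flat torus.
For $G_2$--manifolds this bounds the rate of collapse in terms of the periods, with equality for twisted connected sums.
It also leads to a numerical criterion which distinguishes collapse from convergence to a compact singular $G_2$--space.
\end{abstract}

\section{Introduction}

Let $Y$ be a closed connected oriented $7$--manifold with $b^1(Y)=0$.
Its torsion-free $G_2$--structures, taken up to isotopy, form a manifold $\sT$, and both components of the period map
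\[
  \Pi\colon \sT\to \rH^3(Y,\R)\oplus \rH^4(Y,\R),
  \qquad
  \Pi(\phi):=([\phi],[\psi])
  \quad\text{with}\quad
  \psi:=*_\phi\phi,
\]
are local diffeomorphisms \cite[\S10.4]{Joy00}.
Write $a\cdot b$ for the Poincar\'e pairing.
Two Riemannian invariants can be read off from the periods \cite[\S10.2]{Joy00}:
\begin{equation}\label{Eq_Invariants}
  \Vol(\phi)=\tfrac17\,[\phi]\cdot[\psi]
  \qquad\text{and}\qquad
  \int_Y|\Rm|^2=-c\;p_1(Y)\cdot[\phi],
\end{equation}
with $c>0$ a universal constant.
The resulting bound $p_1(Y)\cdot[\phi]\leq0$ belongs to a list of inequalities.
The others come from harmonic $2$--forms, $G_2$--instantons, and calibrated submanifolds.
Halverson and Morrison \cite{HM16} propose that this list describes the ideal boundary of $\sT$.
Dwivedi, Platt, and Walpuski \cite{DPW22} supplied evidence for this by finding associative submanifolds which shrink along Joyce's generalised Kummer degenerations.

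Results of this kind start from a degeneration that has been built by hand.
To understand the boundary of $\sT$ in general one has to go in the opposite direction, and deduce the behaviour of the metrics from that of the periods.
For Calabi--Yau manifolds this is done with the complex Monge--Amp\`ere equation, which has no counterpart in $G_2$--geometry.

The present article obtains such estimates from the heat kernel.
Every closed $n$--manifold with $\Ric\geq0$ has \emph{scales} $R_1\geq\dots\geq R_n$, defined in terms of the volumes of its balls (Definition~\ref{Def_Scales}).
Up to dimensional constants, $R_1$ is the diameter, $R_1\cdots R_n$ is the volume, and the scales of a rectangular torus are its side lengths.
The main result is Theorem~\ref{Thm_Main}.
It asserts that every path $(g_s)_{s\in[0,1]}$ of metrics with $\Ric\geq0$ and a common volume form satisfies
\begin{equation}\label{Eq_Main}
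  \Bigg(\sum_{k=1}^n\log^2\frac{R_k(g_1)}{R_k(g_0)}\Bigg)^{1/2}
  \leq \frac L2+c_n\big(1+L^{2/3}\big)
  \quad\text{with}\quad
  L:=\int_0^1\Big(\fint|\dot g_s|^2\Big)^{1/2}\rd s.
\end{equation}
This applies to every moduli space of closed Ricci-flat manifolds.
Flat tori show that the factor $\frac12$ is optimal in every direction of the Weyl chamber in which $(\log R_1,\dots,\log R_n)$ lies.
The consequences for $G_2$--manifolds are as follows.
\begin{enumerate}
\item
  Suppose that $[\phi_s]=(1-s)a+sb$ for $s\in[0,1)$ and that $\Vol(\phi_s)=(1-s)^{m/3+o(1)}$.
  Then $0\leq m\leq7$ and
  \[
    \frac{\diam(\phi_s)}{\Vol(\phi_s)^{1/7}}\leq(1-s)^{-\frac17\sqrt{3m(7-m)}-o(1)}.
  \]
  A similar bound controls all seven scales at once (Theorem~\ref{Thm_Rate}).
  Twisted connected sums attain equality.
  In particular, stretching the neck is asymptotically a shortest path in the moduli space (Example~\ref{Ex_TCS}).
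\item
  Suppose that $\Pi(\phi_s)$ traces a rectifiable path with endpoint $(b,b^*)$ and that $p_1(Y)\cdot b\neq0$.
  If $b\cdot b^*>0$, then the $\phi_s$ converge to a compact $G_2$--space, smoothly on an open subset of $Y$ of full measure.
  If $b\cdot b^*=0$, then they collapse (Theorem~\ref{Thm_Criterion}).
  This is a $G_2$ version of the distinction between big and non-big classes on the boundary of the K\"ahler cone.
\item
  On a component of $\sT$ which has no singular $G_2$--space at finite distance, $[\phi]$ and $[\psi]$ are diffeomorphisms onto a pair of dual open convex cones (Theorem~\ref{Thm_Dichotomy}).
\end{enumerate}

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item
  Anderson \cite{And92} studied the $L^2$ completion of moduli spaces of Einstein $4$--manifolds and showed that collapse takes place at infinite distance.
\item
  For one-parameter degenerations of polarised Calabi--Yau manifolds, finite Weil--Petersson distance is equivalent to non-collapsing \cite{Wan97,Tos15,Tak15}.
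  See \cite{Lee16,Mon26} for the distance over bases of higher dimension, and \cite{Tos09,CT15} for the boundary of the K\"ahler cone.
  These works rely on complex geometry.
\item
  Langlais \cite{Lan24a} expressed the energy of a path in $\sT$ in terms of periods and proved that Kummer degenerations have finite length.
  Lemma~\ref{Lem_Straight} is his argument.
  His results concern the length of the path, not the metrics along it.
\item
  The Fisher metric of the heat kernel, which is the main tool below, was recently developed by Chow and Koirala \cite{CK26} for Ricci flows and by Koirala \cite{Koi26} and Ge \cite{Ge26} for $\Ric\geq0$.
  No originality is claimed for Lemma~\ref{Lem_Fisher}.
\end{enumerate}
What is new is Proposition~\ref{Prop_Variation}.
It identifies the Fisher metric with twice the $L^2$ gradient of the heat kernel entropy, up to an error which is square-integrable over all scales.
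\end{remark}

\begin{remark}
The proposal of Halverson and Morrison is not settled here.
Neither is the distance conjecture of Ooguri and Vafa \cite{OV07}, which predicts exponential collapse at infinite distance.
Inequality~\eqref{Eq_Main} gives the optimal upper bound for the rate in that conjecture.
That collapse does occur is proved only for the paths in Theorem~\ref{Thm_Criterion}, and without a rate.
\end{remark}

\section{Scales and the heat kernel}

Throughout this section, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq0$.
The volume of the unit ball in $\R^n$ is denoted by $\omega_n$, and $c_n$ stands for constants depending only on $n$.
Symmetric $2$--tensors are identified with endomorphisms of $TM$ and carry the Hilbert--Schmidt norm.

\begin{definition}\label{Def_Scales}
For $r>0$ set
\[
  N(r):=\fint_M\log\frac{\Vol(M)}{\Vol(B_r(x))}\,\rd x.
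\]
The \textbf{scales} $R_1,\dots,R_n$ of $(M,g)$ are defined by
\[
  \log(R_1\cdots R_k)=v_k:=\inf_{r>0}\,\big(k\log r+N(r)\big)
  \qquad(k=1,\dots,n).
\]
Set $\log R:=(\log R_1,\dots,\log R_n)\in\R^n$.
\end{definition}

\begin{lemma}\label{Lem_Scales}
The scales satisfy
\[
  R_1\geq\dots\geq R_n,\qquad
  R_1\cdots R_n=\frac{\Vol(M)}{\omega_n},\qquad\text{and}\qquad
  \frac{\diam(M)}{4n}\leq R_1\leq\diam(M).
\]
\end{lemma}

\begin{proof}
The formula for $v_k$ also gives $v_0=0$, and $k\mapsto v_k$ is concave because it is an infimum of affine functions.
This proves the first assertion.
The second holds because $\Vol(B_r(x))\leq\omega_nr^n$, with asymptotic equality as $r\to0$.
Since $N(r)=0$ for $r>\diam(M)$, one has $R_1\leq\diam(M)$.

Given $x$, choose $p$ with $d:=d(x,p)\geq\frac12\diam(M)$.
If $r<d$, then $B_r(x)\subset B_{d+r}(p)\setminus B_{d-r}(p)$.
By the Bishop--Gromov inequality
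\[
  \frac{\Vol(B_r(x))}{\Vol(M)}\leq1-\Big(\frac{d-r}{d+r}\Big)^n\leq\frac{4nr}{\diam(M)}.
\]
For $r\geq d$ the resulting bound is trivial.
This gives the lower bound for $R_1$.
\end{proof}

\begin{example}\label{Ex_TorusScales}
On $\prod_i\R/a_i\Z$ with $a_1\geq\dots\geq a_n$, the volume of an $r$--ball is comparable to $\prod_i\min\{r,a_i\}$.
Therefore, $|\log R_k-\log a_k|\leq c_n$.
\end{example}

Henceforth, assume that $\Vol(M)=1$.
Denote by $P_\tau$ the heat semigroup of $\Delta=\Div\nabla$ and by $H_\tau(x,y)$ its kernel.
Two standard consequences of $\Ric\geq0$ are needed.
The first is the pair of local Poincar\'e inequalities \cite[Theorem 4.7.2]{BGL14}:
\begin{equation}\label{Eq_Poincare}
  2\tau|\nabla P_\tau f|^2\leq P_\tau(f^2)-(P_\tau f)^2\leq2\tau P_\tau|\nabla f|^2.
\end{equation}
The second is the Li--Yau estimate \cite{LY86}:
\begin{equation}\label{Eq_LiYau}
  c_n^{-1}e^{-d(x,y)^2/3\tau}\leq\Vol(B_{\sqrt\tau}(x))\,H_\tau(x,y)\leq c_n.
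\end{equation}

\begin{definition}
The \textbf{entropy} of the heat kernel is
\[
  J(\tau):=\iint H_\tau\log H_\tau.
\]
For $v\in T_xM$ define $\xi_v\in C^\infty(M)$ by $\xi_v(y):=\del_v\log H_\tau(\cdot,y)$.
The \textbf{Fisher metric} $G_\tau$ and its mean trace $\kappa(\tau)$ are defined by
\[
  \langle G_\tau v,w\rangle:=2\tau\int\xi_v(y)\,\xi_w(y)\,H_\tau(x,y)\,\rd y
  \qquad\text{and}\qquad
  \kappa(\tau):=\int\tr G_\tau.\qedhere
\]
\end{definition}

On a rectangular torus, $G_\tau$ is close to the projection onto those circles which are much longer than $\sqrt\tau$, provided that no circle has length comparable to $\sqrt\tau$.

\begin{lemma}\label{Lem_Fisher}
For every $\tau>0$ the following hold.
\begin{enumerate}
\item\label{It_Monotone}
  $0<G_{\tau'}\leq G_\tau\leq\one$ for every $\tau'\geq\tau$.
  In particular, $\kappa$ is non-increasing with values in $[0,n]$.
\item\label{It_Gradient}
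  $|G_\tau^{-1/2}\nabla P_\tau f|^2\leq P_\tau|\nabla f|^2$ for every $f\in C^\infty(M)$.
\item\label{It_Derivatives}
  $\displaystyle\tau\del_\tau J=-\tfrac12\kappa$\; and\;
  $\displaystyle4\tau^2\iint|\nabla_x\nabla_y\log H_\tau|^2H_\tau=\kappa-\tau\del_\tau\kappa$.
\item\label{It_JN}
  $|J(\tau)-N(\sqrt\tau)|\leq c_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in T_xM$ and set $I:=\int\xi_v^2H_\tau(x,\cdot)=\langle G_\tau v,v\rangle/2\tau$.
Observe that $P_\tau\xi_v(x)=0$ and that, for every $f\in C^\infty(M)$,
\begin{equation}\label{Eq_Score}
  \del_vP_\tau f=\int\xi_v\cdot\big(f-P_\tau f(x)\big)\,H_\tau(x,\cdot).
\end{equation}
If $I=0$, then $\del_v$ annihilates every eigenfunction of $\Delta$; hence $v=0$.
For $f=\xi_v$, the first inequality in \eqref{Eq_Poincare} gives $2\tau I^2\leq|v|^2I$.
Therefore, $0<G_\tau\leq\one$.

Both $H_\tau(x,\cdot)$ and $\del_vH_\tau=\xi_vH_\tau$ solve the heat equation in $y$.
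Consequently, $(\del_\tau-\Delta_y)(\xi_v^2H_\tau)=-2|\nabla\xi_v|^2H_\tau$ and
\begin{equation}\label{Eq_DerivativeOfI}
  \del_\tau I=-2\int|\nabla\xi_v|^2H_\tau(x,\cdot)\leq-I/\tau.
\end{equation}
The last step is the second inequality in \eqref{Eq_Poincare}.
This proves \ref{It_Monotone}.

By \eqref{Eq_Score}, the Cauchy--Schwarz inequality, and \eqref{Eq_Poincare},
\[
  (\del_vP_\tau f)^2\leq\langle G_\tau v,v\rangle\,P_\tau|\nabla f|^2.
\]
The choice $v=G_\tau^{-1}\nabla P_\tau f$ yields \ref{It_Gradient}.

The first identity in \ref{It_Derivatives} is $\del_\tau J=-\iint|\nabla_x\log H_\tau|^2H_\tau$.
The second follows from the equality in \eqref{Eq_DerivativeOfI} by taking the trace and integrating over $x$.

Finally, the Laplacian comparison theorem gives $\int d(x,\cdot)^2H_\tau(x,\cdot)\leq2n\tau$.
Therefore, \ref{It_JN} follows by integrating the logarithm of \eqref{Eq_LiYau} against $H_\tau$.
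\end{proof}

\section{Varying the metric}

\begin{situation}\label{Sit_Path}
Let $M$ be a closed connected manifold of dimension $n\geq2$.
Let $(g_s)_{s\in[0,1]}$ be a smooth path of metrics on $M$ with $\Ric\geq0$ which share a volume form of total mass one.
In particular, $\tr\dot g=0$; here and below a dot denotes $\del_s$.
Denote the $L^2$ norm with respect to $g_s$ by $\|\cdot\|$ and set $L:=\int_0^1\|\dot g_s\|\,\rd s$.
\end{situation}

\begin{remark}\label{Rmk_RicciFlat}
Every smooth path of Ricci-flat metrics of volume one can be put into this form.
Pulling back by an isotopy arranges that $\Div\dot g=0$, which minimises $\|\dot g\|$.
The linearisation of the scalar curvature then gives $\Delta\tr\dot g=0$; hence $\tr\dot g=0$.
In this case, $L$ is the length of the path in the moduli space.
\end{remark}

\begin{prop}\label{Prop_Variation}
In Situation~\ref{Sit_Path}, for every $s\in[0,1]$ and $\tau>0$,
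\[
  \Big|\dot J(\tau)-\frac12\int\langle\dot g,G_\tau\rangle\Big|\leq\varepsilon(\tau)\|\dot g\|
  \quad\text{with}\quad
  \varepsilon(\tau)^2:=\kappa(\tau/2)-\kappa(\tau)-\tau\del_\tau\kappa(\tau).
\]
Moreover,
\[
  \int_0^\infty\varepsilon(\tau)^2\,\frac{\rd\tau}\tau\leq2n.
\]
\end{prop}

\begin{proof}
Fix $s$ and $\tau$.
The function $K:=\log H_\tau$ on $M\times M$ is smooth and symmetric.
For $t\in(0,\tau)$ define an endomorphism $A_t$ of $TM$ as follows: for $v,w\in T_zM$
\[
  \langle v,A_tw\rangle:=\iint\del_vH_t(z,x)\;\del_wH_{\tau-t}(z,y)\;K(x,y)\,\rd x\,\rd y.
\]
Since the volume form is fixed, $\dot J=\iint\dot H_\tau K$ and $\dot\Delta f=-\Div(\dot g\,\nabla f)$.
Duhamel's formula $\dot P_\tau=\int_0^\tau P_t\dot\Delta P_{\tau-t}\,\rd t$ and an integration by parts give
\begin{equation}\label{Eq_Duhamel}
  \dot J(\tau)=\int_0^\tau\!\!\int_M\langle\dot g,A_t\rangle\,\rd t
  =\frac12\fint_{\tau/2}^\tau\int_M\langle\dot g,2\tau A_t\rangle\,\rd t.
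\end{equation}
The second equality holds because $A_{\tau-t}$ is the transpose of $A_t$.

Let $t\in[\tau/2,\tau)$ and abbreviate $G:=G_{\tau/2}$.
The aim is to show that $2\tau A_t$ is close to $G$.
This requires the trace of $A_t$ and a bound on its norm.
The semigroup property and Lemma~\ref{Lem_Fisher}~\ref{It_Derivatives} give
\begin{equation}\label{Eq_Trace}
  \int\tr A_t=-\iint K\,\del_\tau H_\tau=-\del_\tau J=\frac{\kappa(\tau)}{2\tau}.
\end{equation}

To bound the norm, fix $z$ and an orthonormal basis $(e_j)$ of $T_zM$.
Define $f_j\in C^\infty(M)$ by
\[
  f_j(x):=\del_{e_j}P_{\tau-t}[K(x,\cdot)].
\]
By construction, $A_te_j=(\nabla P_tf_j)(z)$.
Since $G_t\leq G$, Lemma~\ref{Lem_Fisher}~\ref{It_Gradient} implies that
\[
  |G^{-1/2}A_t|^2(z)\leq\int H_t(z,x)\sum_j|\nabla f_j|^2(x)\,\rd x.
\]
Now apply the same estimate to $P_{\tau-t}$ and the components of $\nabla_xK(x,\cdot)$, and use $G_{\tau-t}\leq\one$:
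\[
  \sum_j|\nabla f_j|^2(x)\leq\int H_{\tau-t}(z,y)\,|\nabla_x\nabla_yK|^2(x,y)\,\rd y.
\]
Integration over $z$ combines the two heat kernels into $H_\tau$.
Therefore, by Lemma~\ref{Lem_Fisher}~\ref{It_Derivatives},
\begin{equation}\label{Eq_Norm}
  4\tau^2\|G^{-1/2}A_t\|^2\leq\kappa(\tau)-\tau\del_\tau\kappa(\tau).
\end{equation}

Since $G\leq\one$, \eqref{Eq_Trace} and \eqref{Eq_Norm} yield
\begin{align*}
  \|2\tau A_t-G\|^2
  &\leq\|2\tau G^{-1/2}A_t-G^{1/2}\|^2\\
  &=4\tau^2\|G^{-1/2}A_t\|^2-4\tau\int\tr A_t+\kappa(\tau/2)
  \;\leq\;\varepsilon(\tau)^2.
\end{align*}
Furthermore, $0\leq G-G_\tau\leq\one$ implies that $\|G-G_\tau\|^2\leq\kappa(\tau/2)-\kappa(\tau)\leq\varepsilon(\tau)^2$.
Hence $\|2\tau A_t-G_\tau\|\leq2\varepsilon(\tau)$, and the first assertion follows from \eqref{Eq_Duhamel}.

Since $\kappa$ is non-increasing with values in $[0,n]$, the integral in the second assertion is at most $n\log2+n$.
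\end{proof}

Because $G_\tau$ is monotone in $\tau$, different scales respond to different parts of $\dot g$.
The following form of Bessel's inequality exploits this.

\begin{lemma}\label{Lem_Bessel}
Let $Q_1,\dots,Q_n$ be non-negative symmetric endomorphisms of $TM$ with $\sum_kQ_k=\one$ and $\int\tr Q_k=1$.
For every symmetric endomorphism $h$
\[
  \sum_{k=1}^n\Big(\int\langle h,Q_k\rangle\Big)^2\leq\|h\|^2.
\]
\end{lemma}

\begin{proof}
Since $\langle h,Q_k\rangle=\langle hQ_k^{1/2},Q_k^{1/2}\rangle$, the $k$--th term is at most
$\int\tr(h^2Q_k)\cdot\int\tr Q_k$.
Sum over $k$.
\end{proof}

\begin{theorem}\label{Thm_Main}
In Situation~\ref{Sit_Path},
\[
  |\log R(g_1)-\log R(g_0)|\leq\tfrac12L+c_n\big(1+L^{2/3}\big).
\]
\end{theorem}

\begin{proof}
Let $\beta\geq1$.
For any quantity $f$ depending on $\tau$ set
\[
  \bar f(\tau):=\frac1\beta\int_\tau^{e^\beta\tau}f(t)\,\frac{\rd t}t.
\]
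Set $w_0:=w_n:=0$ and
\[
  w_k:=\inf_{\tau>0}\Big(\bar J(\tau)+\frac k2\log\tau\Big)\qquad(k=1,\dots,n-1).
\]
By Lemma~\ref{Lem_Fisher}, $0\leq J-\bar J\leq n\beta/4$ and $|J(\tau)-N(\sqrt\tau)|\leq c_n$.
Therefore, $|w_k-v_k|\leq c_n\beta$ for $k=0,\dots,n$.
The vector $y\in\R^n$ with entries $y_k:=w_k-w_{k-1}$ thus satisfies
\begin{equation}\label{Eq_Approximation}
  |y-\log R|\leq c_n\beta.
\end{equation}

Since $N(r)\geq\max\{0,-\log(\omega_nr^n)\}$, the infimum defining $w_k$ is attained, and the minimisers lie in a compact interval independent of $s$.
In particular, $w_k$ is a Lipschitz function of $s$.
Fix an $s\in(0,1)$ at which all the $w_k$ are differentiable, and choose minimisers $\tau_k$.
Evaluation at $\tau_k$ gives an upper bound for $w_k$ which is exact at $s$.
Hence $\dot w_k=\del_s\bar J(\tau_k)$.

Differentiating with respect to $\tau$ shows that $\bar\kappa(\tau_k)=k$.
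Since $\bar\kappa$ is non-increasing, $\tau_1>\dots>\tau_{n-1}$.
Set $E_0:=0$, $E_k:=\bar G_{\tau_k}$, and $E_n:=\one$.
By Lemma~\ref{Lem_Fisher}~\ref{It_Monotone},
\[
  0=E_0\leq E_1\leq\dots\leq E_n=\one
  \qquad\text{and}\qquad
  \int\tr E_k=k.
\]
Proposition~\ref{Prop_Variation} and the Cauchy--Schwarz inequality give
\[
  \Big|\dot w_k-\frac12\int\langle\dot g,E_k\rangle\Big|\leq\bar\varepsilon(\tau_k)\|\dot g\|\leq\sqrt{2n/\beta}\,\|\dot g\|
\]
for $k=1,\dots,n-1$.
For $k=0$ and $k=n$ the left-hand side vanishes, because $\tr\dot g=0$.
Lemma~\ref{Lem_Bessel} applies to $Q_k:=E_k-E_{k-1}$.
Therefore,
\[
  |\dot y|\leq\Big(\frac12+\frac{3n}{\sqrt\beta}\Big)\|\dot g\|.
\]
Integrate this, use \eqref{Eq_Approximation}, and choose $\beta:=1+L^{2/3}$.
\end{proof}

\begin{remark}\label{Rmk_Diameter}
Every $y\in\R^n$ with $\sum_ky_k=0$ satisfies $|y_1|\leq\sqrt{(n-1)/n}\,|y|$.
Therefore, by Lemma~\ref{Lem_Scales},
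\[
  \Big|\log\frac{\diam(g_1)}{\diam(g_0)}\Big|\leq\frac12\sqrt{\frac{n-1}n}\,L+c_n\big(1+L^{2/3}\big).
\]
If the diameter grows at this maximal rate as $L\to\infty$, then necessarily $R_k=R_1^{-1/(n-1)+o(1)}$ for every $k\geq2$.
In this sense the fastest collapse is the formation of a long neck.
\end{remark}

\section{Paths of finite length}

Return to the $7$--manifold $Y$ of the introduction.
The following facts can be found in \cite[\S10.3 and \S10.4]{Joy00} and \cite[\S2]{Lan24b}.
Every smooth path in $\sT$ is represented by a smooth path $(\phi_s)$ of torsion-free $G_2$--structures for which $\dot\phi_s$ is harmonic.
\emph{All paths are taken in this gauge.}
Set $V:=\Vol(\phi)$.
Since $b^1(Y)=0$, there are $\alpha=\alpha(s)\in\R$ and a harmonic form $\eta=\eta_s\in\Omega^3_{27}(Y)$ with
\begin{equation}\label{Eq_Velocity}
  \dot\phi=3\alpha\phi+\eta,\qquad
  \dot\psi=4\alpha\psi-*\eta,\qquad\text{and}\qquad
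  \dot V=7\alpha V.
\end{equation}
Set $\ell^2:=\fint|\eta|^2$.
The natural Riemannian metric on $\sT$ is $\fint|\dot\phi|^2=63\alpha^2+\ell^2$.
It splits as $\sT=\R\times\sT_1$, with $\sT_1$ denoting the $G_2$--structures of volume one.
The \textbf{normalised path} $V^{-3/7}\phi_s$ in $\sT_1$ has speed $\ell$.

Along a path in $\sT_1$ the volume form is constant and $|\dot g|^2=2|\eta|^2$.
By Schur's lemma, it suffices to check the latter when $\dot g$ is diagonal in a standard frame.
There it follows from the fact that any two indices occur together in exactly one of the seven monomials of $\phi$.
Therefore, Theorem~\ref{Thm_Main} says that any two points of $\sT_1$ at finite distance $d$ satisfy
\begin{equation}\label{Eq_G2}
  |\log R(\phi')-\log R(\phi)|\leq\frac d{\sqrt2}+c_7\big(1+d^{2/3}\big).
\end{equation}

\begin{definition}
A \textbf{compact $G_2$--space} is a compact metric space $\bar Y$ which is the completion of a connected $7$--manifold $Y^\circ$ with a torsion-free $G_2$--structure, such that $\bar Y\setminus Y^\circ$ has Hausdorff dimension at most $3$ and no point of $\bar Y\setminus Y^\circ$ has a Euclidean tangent cone.
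It is \textbf{singular} if $\bar Y\neq Y^\circ$.
\end{definition}

\begin{theorem}\label{Thm_Limit}
Let $(\phi_s)_{s\in[0,1)}$ be a path of finite length in $\sT_1$.
There is an open subset $Y^\circ\subset Y$ of full measure on which $\phi_s$ converges in $C^\infty_{\mathrm{loc}}$ to a torsion-free $G_2$--structure $\phi_1$.
The completion $\bar Y$ of $(Y^\circ,\phi_1)$ is a compact $G_2$--space, and it is the Gromov--Hausdorff limit of $(Y,g_s)$.
It is singular if and only if the path does not converge in $\sT_1$.
\end{theorem}

The proof requires some regularity theory.
For a Ricci-flat metric on $Y$ of volume one and diameter at most $D$, set
\[
  \rho(x):=\sup\{r\in(0,1]:|\Rm|\leq r^{-2}\text{ on }B_r(x)\}.
\]
This function is $1$--Lipschitz and depends continuously on the metric.
The following are known.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R_Volume}
  $\Vol(B_r(x))\geq(r/D)^7$ for $r\leq D$, by the Bishop--Gromov inequality.
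\item\label{R_Anderson}
  There are universal constants $\varepsilon_0,c_0\in(0,1)$ such that $\Vol(B_r(x))\geq(1-\varepsilon_0)\omega_7r^7$ with $r\leq1$ implies $\rho(x)\geq c_0r$ \cite{And90}.
\item\label{R_Elliptic}
  If $\rho(x)\geq\rho_0$, then the injectivity radius at $x$ is bounded below in terms of $\rho_0$ and $D$ \cite{CGT82}.
  Consequently, there is an $r=r(\rho_0,D)\leq\rho_0/2$ with $\Vol(B_r(x))\geq(1-\varepsilon_0/2)\omega_7r^7$.
  Moreover, every harmonic form $\eta$ satisfies $|\nabla^k\eta|\leq c(k,\rho_0,D)\|\eta\|$ on $B_{\rho_0/2}(x)$.
\item\label{R_CheegerNaber}
  $\Vol\{\rho<r\}\leq c(D)r^3$.
  In a Gromov--Hausdorff limit of such metrics, the points without a Euclidean tangent cone form a closed set of Hausdorff dimension at most $3$ \cite{CN15}.
  The path metric of the complement of this set is the restriction of the limit metric \cite[Theorem 3.7]{CC00}.
\item\label{R_JiangNaber}
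  $\int|\Rm|^2\leq c(D)$ \cite{JN21}.
\item\label{R_Segment}
  Every continuous $f\geq0$ satisfies $\iint\big(\int_{\gamma_{xy}}f\big)\,\rd x\,\rd y\leq c_7D\int f$, with $\gamma_{xy}$ denoting a minimising geodesic from $x$ to $y$ \cite[Theorem 2.11]{CC96}.
\end{enumerate}

Denote the distance function of $g_s$ by $d_s$.
It is locally Lipschitz in $s$.
Wherever its derivative exists, it equals $\frac12\int_\gamma\dot g(\gamma',\gamma')$ for every minimising geodesic $\gamma$.
Therefore, by \ref{R_Segment}, along a path in $\sT_1$ with diameter at most $D$
\begin{equation}\label{Eq_L1}
  \iint|d_{s}-d_{s_0}|\leq c_7D\int_{s_0}^{s}\ell.
\end{equation}

\begin{lemma}\label{Lem_Persistence}
For $D\geq1$ and $\rho_0\in(0,1]$ there are $\varepsilon,\rho_1>0$ with the following property.
Let $(\phi_s)_{s\in[s_0,1)}$ be a path in $\sT_1$ of length at most $\varepsilon$ along which the diameter is at most $D$.
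Let $x\in Y$ with $\rho_{s_0}(x)\geq\rho_0$, and denote by $U$ the $g_{s_0}$--ball of radius $\rho_1/5$ about $x$.
For every $s\in[s_0,1)$
\[
  \rho_s(x)>\rho_1
  \qquad\text{and}\qquad
  \tfrac14g_{s_0}\leq g_s\leq4g_{s_0}\quad\text{on }U.
\]
\end{lemma}

\begin{proof}
Let $r$ be as in \ref{R_Elliptic} and set $\rho_1:=c_0r/2$.
Choose $\delta\in(0,\rho_1/5]$ with
\[
  (1-\tfrac34\varepsilon_0)r^7\geq(1-\varepsilon_0)(r+4\delta)^7.
\]
Below, $c$ denotes constants depending only on $D$ and $\rho_0$.

As long as both assertions hold, $U$ lies in the $g_s$--ball of radius $\rho_1/2$ about $x$.
Hence $|\dot g|\leq c\ell$ on $U$ by \ref{R_Elliptic}.
If $\varepsilon$ is small, then this improves the factor $4$ to $2$.
Therefore, it suffices to exclude a first time $s$ with $\rho_s(x)=\rho_1$.

By \eqref{Eq_L1} and \ref{R_Volume}, there is an $x'$ with $d_{s_0}(x,x')<\delta$ and $\int|d_s-d_{s_0}|(x',\cdot)\leq c\varepsilon$.
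Therefore, every $y$ with $d_{s_0}(x,y)<r$ which lies outside a set of measure $c\varepsilon/\delta$ satisfies
\[
  d_s(x,y)\leq d_s(x,x')+d_s(x',y)\leq2\delta+d_{s_0}(x',y)+\delta<r+4\delta.
\]
The volume form does not depend on $s$.
Hence, for small $\varepsilon$, the $g_s$--ball of radius $r+4\delta$ about $x$ has volume at least
\[
  (1-\varepsilon_0/2)\omega_7r^7-c\varepsilon/\delta\geq(1-\varepsilon_0)\omega_7(r+4\delta)^7.
\]
By \ref{R_Anderson}, $\rho_s(x)\geq2\rho_1$; this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Limit}]
By \eqref{Eq_G2} and Lemma~\ref{Lem_Scales}, the diameter is bounded by some $D\geq1$.
Set
\[
  Y^\circ:=\Big\{x\in Y:\limsup_{s\to1}\rho_s(x)>0\Big\}.
\]
By \ref{R_CheegerNaber} and Fatou's lemma, $Y^\circ$ has full measure.

Let $x\in Y^\circ$.
Lemma~\ref{Lem_Persistence} applies for some $s_0$ close to $1$.
On the resulting neighbourhood $U$ one has $\rho_s\geq\rho_1/2$ for $s\geq s_0$.
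Therefore, $Y^\circ$ is open.
By \ref{R_Elliptic}, $\sup_U|\nabla^k\dot\phi_s|$ is integrable in $s$ for every $k$.
Hence $g_s$ and $\phi_s$ converge smoothly on $U$; cf.~\cite[\S14]{Ham82}.
The limit $\phi_1$ is a torsion-free $G_2$--structure.

The functions $d_s$ converge in $L^1$ by \eqref{Eq_L1}, and they are locally uniformly Lipschitz on $Y^\circ\times Y^\circ$.
Therefore, they converge locally uniformly there to a function $d_1$.
Every curve from $x$ to $Y\setminus U$ has $g_s$--length at least $\rho_1/10$.
Hence $d_1$ is a metric which agrees locally with the Riemannian distance of $\phi_1$, and the closed $d_1$--ball of radius $\rho_1/20$ about $x$ is compact.

By \ref{R_Volume}, a compact subset of $Y^\circ$ whose complement has measure less than $(r/D)^7$ is $r$--dense in $(Y,d_s)$ for every $s$.
It follows that the completion $\bar Y$ of $(Y^\circ,d_1)$ is compact and that it is the Gromov--Hausdorff limit of $(Y,d_s)$.

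Suppose that $p\in\bar Y$ has a Euclidean tangent cone.
By volume convergence \cite{Col97} and \ref{R_Anderson}, there is a $\rho_0>0$ such that $\liminf_{s\to1}\rho_s(x)>\rho_0$ for every $x\in Y^\circ$ near $p$.
The radius $\rho_1/20$ is then independent of $x$, which forces $p\in Y^\circ$.
Thus $\bar Y\setminus Y^\circ$ is precisely the set described in \ref{R_CheegerNaber}.
Therefore, $d_1$ is the path metric of $\phi_1$, and $\bar Y$ is a compact $G_2$--space.

If $\bar Y$ is not singular, then $Y^\circ$ is compact and open.
Hence $Y^\circ=Y$ and the path converges in $\sT_1$.
Conversely, if the path converges in $\sT_1$, then the curvature stays bounded and $Y^\circ=Y$.
\end{proof}

\section{Estimates in terms of periods}

It remains to bound the length of a path by its periods.
By \eqref{Eq_Velocity},
\begin{equation}\label{Eq_Pairings}
  [\dot\phi]\cdot[\psi]=21\alpha V,\qquad
  [\phi]\cdot[\dot\psi]=28\alpha V,\qquad\text{and}\qquad
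  [\dot\phi]\cdot[\dot\psi]=(84\alpha^2-\ell^2)V.
\end{equation}
Call a path \textbf{$\phi$--straight} if $[\phi_s]$ is an affine function of $s$, and \textbf{$\psi$--straight} if $[\psi_s]$ is.
Set $F:=-3\log V$ and $F^*:=-4\log V$.
From \eqref{Eq_Pairings} one obtains the well-known formulae
\begin{equation}\label{Eq_Hessian}
  \begin{aligned}
    \dot F&=-[\dot\phi]\cdot[\psi]/V,&\quad\ddot F&=63\alpha^2+\ell^2&\quad&\text{along $\phi$--straight paths, and}\\
    \dot F^*&=-[\phi]\cdot[\dot\psi]/V,&\quad\ddot F^*&=112\alpha^2+\ell^2&\quad&\text{along $\psi$--straight paths.}
  \end{aligned}
\end{equation}
Along a $\phi$--straight path, $W:=V^{3/7}$ satisfies
\begin{equation}\label{Eq_Concave}
  \ell^2=\ddot F-\tfrac17\dot F^2=-7\ddot W/W.
\end{equation}
In particular, $W$ is concave.

\begin{lemma}[{cf.~\cite[\S2]{Lan24a}}]\label{Lem_Straight}
A $\phi$--straight path defined on $[0,s_*)$ with $s_*<\infty$ has finite length in $\sT$ if $\dot F$ is bounded above.
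The same holds for $\psi$--straight paths and $\dot F^*$.
\end{lemma}

\begin{proof}
By \eqref{Eq_Hessian}, the square of the length is at most $s_*\int_0^{s_*}\ddot F$ in the first case and at most $s_*\int_0^{s_*}\ddot F^*$ in the second.
\end{proof}

\begin{theorem}\label{Thm_Rate}
Let $(\phi_s)_{s\in[0,1)}$ be a $\phi$--straight path in $\sT$ and set $\sigma:=-\log(1-s)$.
Suppose that $V=(1-s)^{m/3+o(1)}$ as $s\to1$.
Then $m\in[0,7]$, and the length $L(s)$ of the normalised path on $[0,s]$ and its scales satisfy
\[
  L(s)\leq\Big(\sqrt{\tfrac{m(7-m)}7}+o(1)\Big)\sigma
  \qquad\text{and}\qquad
  |\log R|\leq\Big(\sqrt{\tfrac{m(7-m)}{14}}+o(1)\Big)\sigma.
\]
In particular,
\[
  \diam(\phi_s)/V^{1/7}\leq(1-s)^{-\frac17\sqrt{3m(7-m)}-o(1)}.
\]
Without any hypothesis on $V$, these estimates hold with $m=7/2$.
\end{theorem}

\begin{proof}
Set $\mu:=\del_\sigma F=-7(1-s)\dot W/W$.
Since $W$ is concave and positive on $[0,1)$, it is bounded and $W+(1-s)\dot W\geq0$.
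Therefore, $F$ is bounded below and $\mu\leq7$.
The mean value of $\mu$ on $[0,\sigma]$ is $\bar\mu=(F-F(0))/\sigma$.
By hypothesis, $\bar\mu$ tends to $m$; hence $m\in[0,7]$.

By \eqref{Eq_Concave}, the speed of the normalised path with respect to $\sigma$ satisfies
\[
  (1-s)^2\ell^2=\del_\sigma\mu+\mu-\tfrac17\mu^2.
\]
The Cauchy--Schwarz inequality and Jensen's inequality give
\[
  L(s)^2\leq\sigma\big(7-\mu(0)\big)+\sigma^2\,\frac{\bar\mu(7-\bar\mu)}7.
\]
This proves the estimate for $L(s)$.
The remaining estimates follow from \eqref{Eq_G2} and Remark~\ref{Rmk_Diameter}.
The final assertion holds because $\bar\mu(7-\bar\mu)\leq49/4$.
\end{proof}

\begin{theorem}\label{Thm_Criterion}
Let $(\phi_s)_{s\in[0,1)}$ be a path in $\sT$ such that $\Pi(\phi_s)$ converges to $(b,b^*)$.
Suppose that $s\mapsto\Pi(\phi_s)$ is rectifiable or that the path is $\phi$--straight.
Each of the following conditions implies the next.
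\begin{enumerate}
\item\label{It_Big} $b\cdot b^*>0$.
\item\label{It_Finite} The normalised path has finite length.
\item\label{It_Space} The normalised path converges to a compact $G_2$--space as in Theorem~\ref{Thm_Limit}.
\item\label{It_NonCollapsed} $\liminf_{s\to1}\diam(\phi_s)/V^{1/7}<\infty$.
\end{enumerate}
If $p_1(Y)\cdot b\neq0$, then all four conditions are equivalent.
\end{theorem}

\begin{proof}
By \eqref{Eq_Invariants}, $V$ converges to $\frac17b\cdot b^*$.
Suppose that this number is positive.
For a $\phi$--straight path, $\dot F$ is then bounded and Lemma~\ref{Lem_Straight} applies.
For an arbitrary path, \eqref{Eq_Pairings} shows that $|\alpha|$ and $\ell$ are bounded by a constant multiple of $|[\dot\phi]|+|[\dot\psi]|$, with respect to fixed norms on cohomology.
This is integrable in the rectifiable case.
Thus \ref{It_Big} implies \ref{It_Finite}.

Theorem~\ref{Thm_Limit} shows that \ref{It_Finite} implies \ref{It_Space}, and \ref{It_Space} clearly implies \ref{It_NonCollapsed}.

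By \eqref{Eq_Invariants}, the normalised metric has $\int|\Rm|^2=c\,|p_1(Y)\cdot[\phi_s]|\,V^{-3/7}$.
If \ref{It_NonCollapsed} holds, then by \ref{R_JiangNaber} this is bounded along a sequence $s_i\to1$.
If also $p_1(Y)\cdot b\neq0$, then $V$ cannot tend to zero.
\end{proof}

\begin{remark}
Some normalisation of the path is necessary for the last assertion, as $\phi_s=(1-s)\phi_0$ shows.
If $Y$ is not covered by a torus, then every $\phi$ can be rescaled so that $p_1(Y)\cdot[\phi]=-1$.
With this normalisation, the hypothesis $p_1(Y)\cdot b\neq0$ is automatic.
\end{remark}

The inequalities considered by Halverson and Morrison now acquire a second role: they provide the a priori bound for a continuity method.

\begin{prop}\label{Prop_Continuity}
Let $\phi_0\in\sT$ and $\gamma\in\rH^4(Y,\R)$.
Let $(\phi_s)_{s\in[0,s_*)}$ be the maximal path in $\sT$ starting at $\phi_0$ with $[\psi_s]=[\psi_0]+s\gamma$.
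Suppose that $[\phi_s]\cdot\gamma\geq0$ for every $s$.
Then either $s_*=\infty$, or the normalised path has finite length and converges to a singular compact $G_2$--space.
The same holds with the roles of $\phi$ and $\psi$ exchanged.
\end{prop}

\begin{proof}
By \eqref{Eq_Hessian}, $\dot F^*\leq0$.
If $s_*<\infty$, then the path has finite length in $\sT=\R\times\sT_1$ by Lemma~\ref{Lem_Straight}.
In particular, $V$ has a positive limit.
If the normalised path converged in $\sT_1$, then the path could be extended, because $[\psi]$ is a local diffeomorphism.
Now apply Theorem~\ref{Thm_Limit}.
The proof of the last assertion is the same, with $F$ in place of $F^*$.
\end{proof}

The argument for convexity in the next proof is in the spirit of the theory of Hessian manifolds \cite{Shi07}.

\begin{theorem}\label{Thm_Dichotomy}
Let $\sT^\circ$ be a connected component of $\sT$.
At least one of the following holds.
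\begin{enumerate}
\item\label{It_Singular}
  Some path of finite length in $\sT^\circ\cap\sT_1$ converges to a singular compact $G_2$--space.
\item
  The map $\phi\mapsto[\phi]$ is a diffeomorphism from $\sT^\circ$ onto an open convex cone $\sC\subset\rH^3(Y,\R)$.
  The map $\phi\mapsto[\psi]$ is a diffeomorphism from $\sT^\circ$ onto the interior of the dual cone
  $\sC^\vee:=\{\gamma\in\rH^4(Y,\R):a\cdot\gamma\geq0\text{ for every }a\in\sC\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that \ref{It_Singular} fails.
By Theorem~\ref{Thm_Limit}, $\sT^\circ$ is complete.

Fix $\phi_0\in\sT^\circ$ and denote by $S$ the set of endpoints of $\phi$--straight paths $[0,1]\to\sT^\circ$ starting at $\phi_0$.
Since $[\phi]$ is a local diffeomorphism, $S$ is open.
By \eqref{Eq_Hessian}, the energy of such a path with endpoint $\phi_1$ is
\[
  \big([\phi_1]-[\phi_0]\big)\cdot\Big(\frac{[\psi_0]}{\Vol(\phi_0)}-\frac{[\psi_1]}{\Vol(\phi_1)}\Big).
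\]
This remains bounded along any sequence of endpoints which converges in $\sT^\circ$.
By the Hopf--Rinow and Arzel\`a--Ascoli theorems, the corresponding paths subconverge to a $\phi$--straight path.
Hence $S$ is closed, and $S=\sT^\circ$.

Since $\phi_0$ was arbitrary, $[\phi]$ is injective on $\sT^\circ$ and its image $\sC$ is convex.
The same argument with $F^*$ shows that $[\psi]$ is a diffeomorphism onto an open convex cone $\sC^*$.

The function $W$ on $\sC$ is concave and homogeneous of degree one.
Therefore, for every $a\in\sC$ and $\phi\in\sT^\circ$,
\[
  0<W(a)\leq\rd W_{[\phi]}(a)=\tfrac17\Vol(\phi)^{-4/7}\,a\cdot[\psi].
\]
Thus the open set $\sC^*$ lies in the interior of $\sC^\vee$.
Conversely, let $\gamma$ be an interior point of $\sC^\vee$.
Rescale $\phi_0$ so that $\gamma-[\psi_0]\in\sC^\vee$.
By Proposition~\ref{Prop_Continuity}, the ray $[\psi_0]+s(\gamma-[\psi_0])$ lifts to $\sT^\circ$ for all $s\geq0$.
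Hence $\gamma\in\sC^*$.
\end{proof}

\section{Examples}

The first two examples show that Theorems~\ref{Thm_Main} and~\ref{Thm_Rate} are sharp.

\begin{example}
On $\R^n/\Z^n$ consider $g_s=\sum_ia_i(s)^2\,\rd x_i^2$, with $\log a(s)$ tracing a line segment in the chamber
\[
  \Big\{y\in\R^n:y_1\geq\dots\geq y_n,\ \sum_ky_k=0\Big\}.
\]
Then $L=2\,|\log a(1)-\log a(0)|$.
By Example~\ref{Ex_TorusScales}, equality holds in Theorem~\ref{Thm_Main} up to a bounded error, whatever the direction of the segment.
\end{example}

\begin{example}\label{Ex_TCS}
Let $(\phi_T)_{T\geq T_0}$ be a family of twisted connected sums with holonomy $G_2$ and neck length $T$ \cite{Kov03,CHNP15}.
Its volume and its diameter are both comparable to $T$.
It defines a smooth path in $\sT$ with $[\phi_T]=a+(T-T_0)b$ \cite{Nor09}.
Here $b$ is the class by which $[\phi]$ changes when a cylinder of unit length is inserted into the neck.

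Set $1-s:=1/(1+T-T_0)$.
The path $(1-s)\phi_T$ has periods $(1-s)a+sb$ and volume comparable to $(1-s)^{4/3}$.
Therefore, Theorem~\ref{Thm_Rate} applies with $m=4$.
It bounds the normalised diameter by $T^{6/7+o(1)}$, which is its true rate of growth.
It also bounds the length of the normalised path by $(\sqrt{12/7}+o(1))\log T$.

On the other hand, $\log R_1=\frac67\log T+O(1)$ forces $|\log R|\geq\sqrt{6/7}\,\log T-O(1)$.
By \eqref{Eq_G2}, the distance in $\sT_1$ between the normalisations of $\phi_{T_0}$ and $\phi_T$ is
\[
  \big(\sqrt{12/7}+o(1)\big)\log T.
\]
The scales are isometry invariants.
Therefore, the same formula holds in the quotient of $\sT_1$ by the mapping class group.
Asymptotically, no other path through the moduli space reaches $\phi_T$ faster than the one which stretches the neck.
\end{example}

\begin{example}
Consider a generalised Kummer construction with $b^1(Y)=0$ and ADE singularities along flat $3$--manifolds, as in \cite{DPW22}.
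The class $[\phi_t]$ is an affine function of $t^2$, with $t$ denoting the size of the resolution, and the path has finite length \cite{Lan24a}.
Its limit is the flat orbifold, and the associative submanifolds found in \cite{DPW22} shrink along it.
Theorem~\ref{Thm_Limit} shows that several features of this example are shared by every degeneration at finite distance, however it arises.
The $G_2$--structures converge smoothly away from a closed null set in $Y$, and the limit is compact with singularities of codimension at least four.
\end{example}

\begin{example}
The hypothesis of Proposition~\ref{Prop_Continuity} always holds for $\gamma=-p_1(Y)$, by \eqref{Eq_Invariants}.
It also always holds for $\gamma=-a\cup a$ with $a\in\rH^2(Y,\R)$ \cite[\S10.2]{Joy00}.
In particular, every $\phi_0\in\sT$ has a canonical deformation with
\[
  [\psi_s]=[\psi_0]-s\,p_1(Y).
\]
Either this deformation exists for all $s\geq0$, or it ends after finite length in a singular compact $G_2$--space.
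It cannot collapse in finite time.
\end{example}

\end{document}
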